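# Dimension of the basin boundary for two black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the basin boundary of light rays in a meridian plane of two exact space-times with two black holes: the double Schwarzschild (Bach–Weyl) solution and the Majumdar–Papapetrou solution. For arbitrary masses and large separation $D$, we prove that its Hausdorff and box-counting dimensions are given, with relative error $O(1/D)$, by an equation involving only the deflection function of an isolated hole. The solution is expressed through Lambert's function and decays as $\ln\ln D/\ln D$. The law $\ln 2/\ln D$ proposed by de Moura and Letelier is thus too small by an unbounded factor, because it omits rays that circle a hole many times. We extend the result to $N$ coplanar extreme holes, and show that the basins have the Wada property at every separation.

## 1. Introduction

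In this article we find how the fractal dimension of light scattering by two black holes depends on the distance $D$ between them. A ray may fall into either hole or escape, and the initial conditions leading to these outcomes are separated by a fractal basin boundary. Its dimension $d$ measures the sensitivity of the outcome to errors in the initial condition. We consider two exact static solutions. In the Bach–Weyl solution [1], two uncharged holes are held apart by a strut. In the Majumdar–Papapetrou solution [2], extreme charges balance the attraction.

The second solution has received more attention. Its chaos was found numerically in [3,4], and Yurtsever [5] traced it to the negative curvature of the optical metric. Alonso et al. [6] computed $d$ numerically for one configuration. Shipley and Dolan [7] described the Cantor set in the shadow by symbolic dynamics, and Daza et al. [8] gave numerical evidence for the Wada property. Shadows of the Bach–Weyl solution were obtained by ray tracing [9]. More recently, chaos was proved for three or more dilatonic holes with special couplings [10], and the instability of the outer periodic orbit of a close pair was computed perturbatively [11].

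To our knowledge, the only formula for $d$ at large separation remains that of de Moura and Letelier [12]. They replaced the space-time by a map built from the deflections of isolated Schwarzschild holes. They argued that $2\sum_n\lambda_n^d=1$, where $\lambda_n$ is the contraction factor of rays making $n$ extra turns around a hole, and they kept only the term $n=0$. This gives $d\sim\ln2/\ln D$. Similar inverse-logarithmic laws are known for the Coulombic $N$-center problem at high energy [13] and for degenerating Schottky groups [14].

We prove that the untruncated equation of [12] gives the dimension in the exact space-times, with relative error $O(1/D)$. We also show that the truncation changes the asymptotic law, the correct one being $d\sim\ln\ln D/\ln D$. The proof uses negative curvature, as in [5,13], and a broken-geodesic construction of the kind used for the $N$-center problem [15]. The main point is to obtain estimates that are uniform in the number of turns.

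In Section 2 we describe the optical metrics and show that their curvature is negative. In Section 3 we establish the Wada property and express $d$ through the periodic orbits. In Section 4 we construct all periodic orbits for large $D$, estimate their instability, and obtain the main results, Eqs. (24) and (25). Section 5 treats $N$ holes, and Section 6 contains our conclusions.

The masses are fixed throughout. The positive constants $C$ and $c$, and those implied by $O(\cdot)$ and $\asymp$, never depend on $D$ or on the ray.

## 2. Optical metric for two black holes

Light rays in a static space-time are the geodesics of the optical metric, whose arc length is the time $t$. We first collect the facts we need about an isolated hole of mass $M$, either Schwarzschild, with $f=1-2M/r$, or extreme Reissner–Nordström, with $f=(1-M/r)^2$. On a plane through the center, the optical metric is

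$$d\sigma^2+R(\sigma)^2d\phi^2,\qquad d\sigma=dr/f,\qquad R=r/\sqrt f. \tag{1}$$

We put $\sigma=0$ at the photon sphere, where $R$ has its minimum $b_c$. Minus the Gaussian curvature is $q=R''/R$, which equals $2Mr^{-3}(1-3M/2r)$ in the first case and $2M/R^3$ in the second. Thus $q>0$ everywhere, and $0<R'<1$ for $\sigma>0$. For $\sigma\ge-1$ we have

$$q\asymp R^{-3},\qquad |q'|\le CR^{-4},\qquad R'=1+O(1/R). \tag{2}$$

Let a dot denote the derivative with respect to the arc length $s$. A ray with impact parameter $b$ satisfies

$$R^2\dot\phi=b,\qquad \dot\sigma^2=1-b^2/R^2,\qquad \ddot\sigma=b^2R'/R^3. \tag{3}$$

Between $\sigma$ and infinity it sweeps the angle

$$I(\sigma,b)=\int_\sigma^\infty\frac{b\,d\sigma}{R\sqrt{R^2-b^2}}.$$

If $b>b_c$, it has a turning point, where we put $s=0$. Its deflection $\Delta(b)$ is $2I-\pi$ evaluated at that point.

The separation of neighboring rays obeys the Jacobi equation $\ddot Y=qY$. One solution is $X=R\dot\sigma$, with $\dot X=R'$. Two others are $Y_+$, given for $s>0$ by $X\int_s^\infty X^{-2}ds$, and $Y_-(s)=Y_+(-s)$. For bounded $b$ and large $R$, Eq. (2) gives

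$$Y_\pm=1+O(R^{-1}),\qquad \dot Y_\pm=O(R^{-2})\qquad\text{for }\pm s>0. \tag{4}$$

Now vary $b$ with the incoming direction fixed. We have $\phi=I$ on the incoming branch and $\phi=\pi+\Delta-I$ on the outgoing one, and $\partial_bI=\int_{|s|}^\infty X^{-2}ds$. The Jacobi field $X\partial_b\phi$ therefore equals $-Y_-$ on the first branch and $\Delta'X-Y_+$ on the second. Hence

$$Y_-=Y_++aX,\qquad a=-\Delta'(b). \tag{5}$$

Since $Y_-$ is convex and starts with zero slope, its final slope $a$ is positive. So $\Delta$ decreases from $\infty$ to $0$, and we can regard $a$ as a function of $\Delta$.

Near $b_c$, the deflection has the form $\Delta=\mathcal A(b)\ln(b-b_c)+\mathcal B(b)$, with $\mathcal A$ and $\mathcal B$ analytic. To see this, use $(R^2-b_c^2)^{1/2}$ as the variable in $I$ near $\sigma=0$, and expand the regular factor of the integrand in a power series. The leading behavior is the known strong-deflection law $b-b_c\simeq\mu Me^{-\kappa\Delta}$ [16], with

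$$\begin{aligned}\kappa&=1,& \mu&=648\sqrt3\,(7-4\sqrt3)\,e^{-\pi}\approx3.48&&\text{(Schwarzschild)},\\ \kappa&=1/\sqrt2,& \mu&=128\,(3-2\sqrt2)\,e^{-\pi/\sqrt2}\approx2.38&&\text{(extreme)}.\end{aligned}$$

Consequently, for $\Delta$ bounded away from zero,

$$\ln a=\kappa\Delta-\ln(\kappa\mu M)+O\big((1+\Delta)e^{-\kappa\Delta}\big),\qquad \frac{d\ln a}{d\Delta}=O(1). \tag{6}$$

We now turn to two holes of masses $M_1$ and $M_2$, centered on the $z$ axis at coordinate distance $D$. As in [12], we consider rays with no angular momentum about the axis. They move in a meridian plane with coordinates $(z,x)$, where $\rho=|x|$ is the cylindrical radius. We call $\mathcal S$ this plane with the holes removed. Its optical metric has the form

$$g=e^{2\omega}(dz^2+dx^2),$$

and its curvature is $-e^{-2\omega}\nabla^2\omega$, where $\nabla^2=\partial_z^2+\partial_x^2$.

For the Majumdar–Papapetrou solution, $\omega=2\ln U$ with $U=1+\sum_iM_i/r_i$, where $r_i$ is the Euclidean distance to the $i$th center. Write $U=\sum_ke^{u_k}$, with $u_0=0$ and $u_i=\ln(M_i/r_i)$. The $u_k$ are harmonic in the plane. So $\nabla^2\ln U$ is the variance of the vectors $\nabla u_k$ with weights $e^{u_k}/U$, which is positive. This recovers the negative curvature found in [5].

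For the Bach–Weyl solution, the space-time metric is

$$e^{2\psi}dt^2-e^{-2\psi}\big[e^{2\nu}(d\rho^2+dz^2)+\rho^2d\varphi^2\big],$$

so that $\omega=\nu-2\psi$. Here $\psi=\psi_1+\psi_2$, and $\psi_i$ is the Newtonian potential of a rod on the axis with length $2M_i$ and linear density $1/2$. The rods are disjoint. The function $\nu$ vanishes at infinity and satisfies

$$\nu_x-i\nu_z=x(\psi_x-i\psi_z)^2. \tag{7}$$

It is smooth and even in $x$ on $\mathcal S$. The strut affects only the azimuthal direction, and we let rays cross it along the geodesics of $g$.

Equation (7) and Laplace's equation for $\psi$ give $\nabla^2\omega=2\psi_\rho/\rho-|\nabla\psi|^2$. Let $E\subset(0,\pi)$ be the set of polar angles under which the rods are seen from a point off the axis. Then

$$(\psi_\rho,\psi_z)=\frac{(S_1,S_2)}{2\rho},\qquad S_1=\int_E\sin\theta\,d\theta,\qquad S_2=\int_E\cos\theta\,d\theta .$$

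For every angle $\chi$,

$$S_1\cos\chi+S_2\sin\chi\le\int_0^\pi\max\{\sin(\theta+\chi),0\}\,d\theta=1+\cos\chi .$$

Therefore $(S_1-1)^2+S_2^2\le1$, which implies

$$\rho|\nabla\psi|\le1,\qquad |\nabla\psi|^2\le\psi_\rho/\rho,\qquad \nabla^2\omega\ge\psi_\rho/\rho>0. \tag{8}$$

The last inequality extends to the axis, where $\psi_\rho/\rho$ is continuous and positive. So the curvature is negative in the vacuum case too.

It remains to compare $g$ with the metric $g_i=e^{2\omega_i}(dz^2+dx^2)$ of hole $i$ alone. This is the metric (1) in other coordinates:

$$z-z_i=(r-M_i)\cos\phi,\qquad x=\begin{cases}\sqrt{r^2-2M_ir}\,\sin\phi&\text{(Schwarzschild)},\\ (r-M_i)\sin\phi&\text{(extreme)}.\end{cases}$$

Hence $R=r_i+O(1)$ for $\sigma\ge-1$. The angle $\phi$ and the direction of $\partial_\sigma$ agree with the Euclidean polar angle and radial direction up to $O(R^{-2})$.

Write $g=e^{2h}g_i$. Let $\Omega_i$ be the region where $\sigma\ge-1$, $r_i\le CD$, and the distance to any other hole is at least $cD$. There the Euclidean metric and $g_i$ are comparable, and

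$$|h|\le\frac CD,\qquad |\nabla h|\le C\Big(\frac1{D^2}+\frac1{DR^2}\Big),\qquad |\nabla^2h|\le C\Big(\frac1{D^3}+\frac1{DR^3}\Big). \tag{9}$$

In the extreme case, this follows by differentiating

$$h=2\ln\Big[1+(1+M_i/r_i)^{-1}\sum_{k\ne i}M_k/r_k\Big].$$

In the vacuum case, take $i=1$. Equations (7) and (8), the latter applied also to a single rod, give

$$|\nabla h|\le\rho|\nabla\psi_2|\,|\nabla(2\psi_1+\psi_2)|+2|\nabla\psi_2|\le5|\nabla\psi_2|.$$

This is $O(r_2^{-2})$, and integration from infinity along a line of constant $z$ gives $h=O(1/D)$. Finally,

$$\nabla^2h=2\psi_{2,\rho}/\rho-|\nabla\psi_2|^2-2\nabla\psi_1\cdot\nabla\psi_2=O(D^{-3}+D^{-2}R^{-2}),$$

which implies the last bound in (9) because $R\le CD$.

## 3. Analysis of the basin boundary

In this section the separation is arbitrary. The function $h$ is bounded near hole $i$, and $\omega\to0$ at infinity. So $g$ is complete, and a loop that encircles an end of $\mathcal S$ far out along that end is very long. Minimizing length, we obtain a closed geodesic in each nontrivial free homotopy class.

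We use some standard consequences of negative curvature [17]. The closed geodesic in each class is unique. Each homotopy class of paths between two points contains exactly one geodesic, which depends continuously on the points. The closed geodesics around the ends bound a compact convex region, the core. The distance $\delta$ to the core is convex along every geodesic, and cannot take a constant positive value on an interval.

Consider the circle of rays issuing from a point $p$. Along each ray, either $\delta$ never increases and the ray is trapped, or $\delta$ eventually grows without bound in one end. In the second case the ray falls into one of the holes or escapes. A ray with $\dot\delta>0$ at some time keeps this property under small perturbations, so the three basins are open. Their boundaries therefore consist of trapped rays.

Conversely, take a trapped ray and any end. Choose a point $w$ in that end with $\delta(w)>\delta(p)$. In the universal cover, the position of the ray at time $t$ is within a bounded distance of some lift $w_t$ of $w$. By convexity, the ray from $p$ through $w_t$ has $\dot\delta>0$ at $w_t$, so it belongs to the basin of the chosen end. By comparison with Euclidean triangles, its initial direction tends to that of the trapped ray as $t\to\infty$.

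Thus *at every separation, the boundary of each basin is the whole set $B_p$ of trapped directions*. This is the Wada property.

The geodesics that are bounded in both time directions lie in the core. They form a compact, locally maximal invariant set $\Gamma$ of the geodesic flow, which is hyperbolic because the curvature is negative. The set is also transitive, since its lifted orbits correspond to pairs of distinct boundary points of the free group $\pi_1(\mathcal S)$ [18]. For such a set in a smooth three-dimensional flow, the following results are known.

1. The intersections of $\Gamma$ with local unstable manifolds have Hausdorff and box-counting dimensions equal to the same number $d$. It is the value of $\tau$ at which the pressure of $-\tau$ times the unstable expansion rate vanishes [19].
2. If $\Lambda_\gamma>1$ is the unstable multiplier of a periodic orbit $\gamma$, the series
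$$\sum_\gamma\Lambda_\gamma^{-\tau} \tag{10}$$
converges for $\tau>d$ and diverges for $\tau<d$ [20]. Including repetitions of orbits does not change this.
3. The holonomy along the weak stable manifolds is Lipschitz [21].

The rays in $B_p$ lie on the weak stable manifolds of $\Gamma$. The circle of rays from $p$ is transverse to these manifolds, because a Jacobi field vanishing at $p$ grows, whereas a stable one decays. By compactness and the third result, $B_p$ is a finite union of bi-Lipschitz images of unstable slices of $\Gamma$. So its Hausdorff and box-counting dimensions both equal $d$, for every $p$.

If $p$ lies on the outer part of the axis, every ray through it is meridional. The edge of the shadow on the full sky of this observer is then obtained by rotating $B_p$, and has dimension $1+d$.

To use (10), we must list the periodic orbits. Let $e_1$ and $e_2$ be loops around the two holes. The repetitions of the orbits around a single hole contribute geometric series, which converge for all $\tau>0$. The other periodic orbits correspond one-to-one to the cyclic words

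$$e_1^{m_1}e_2^{m_2}\cdots e_1^{m_{J-1}}e_2^{m_J},\qquad m_j\in\mathbb Z\setminus\{0\}. \tag{11}$$

The letter with exponent $m$ describes a passage that sweeps the angle $2\pi m$ around a hole. Its deflection is $(2n+1)\pi$, with $n=|m|-1$.

## 4. The limit $D\to\infty$

We now construct the orbit with a given word and compute its multiplier. For use in Section 5, we allow slightly more general data. An *itinerary* is a cyclic sequence of holes $i_1,\dots,i_J$ with $i_j\ne i_{j+1}$, together with the angles $\Theta_j$ swept around them. The straight leg from $i_j$ to $i_{j+1}$ has length $D_j\asymp D$ and stays at distance at least $cD$ from any other hole. We assume $|\Theta_j|\ge\pi+\theta_0$ for a fixed $\theta_0>0$. For two holes, $D_j=D$, $\Theta_j=2\pi m_j$ and $\theta_0=\pi$. All the estimates below are uniform in the itinerary.

The first step is to approximate each passage by a ray of an isolated hole. For each leg, choose a node $P_j$ by displacing the midpoint perpendicularly to the left by $\xi_j$, with $|\xi_j|\le\sqrt D$. Fix one passage, around hole $i$, and label the preceding and following nodes by $-$ and $+$. The values of $R$ at these nodes are

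$$R_\pm=D_\pm/2+O(1).$$

Lift the nodes to the universal cover of the metric $g_i$ so that their angles $\phi$ differ by $\Theta+O(\epsilon)$, where $\epsilon=(1+|\xi_-|+|\xi_+|)/D$. Let $c_0$ be the $g_i$-geodesic joining them, with $s_-\le s\le s_+$.

The line $\sigma=0$ is a geodesic, so $c_0$ lies in $\sigma>0$. By (3), $\sigma$ is convex along $c_0$, and so $R\le\max R_\pm$. If $\sigma$ were monotone, we would have $R\ge cD$ throughout, and the swept angle would be at most $\pi/(2\min R')<\pi$. So $c_0$ contains a turning point.

The swept angle is then $\pi+\Delta(b)-I(\sigma_-,b)-I(\sigma_+,b)$. This forces $\Delta(b)\ge\theta_0/2$, so $b$ is bounded. Therefore $I=O(1/R)$ for large $R$, and

$$\Delta(b)=|\Theta|-\pi+O(\epsilon). \tag{12}$$

It also follows that $c_0$ stays within a bounded distance of the two straight segments joining the hole to $P_\pm$. In particular it lies in $\Omega_i$. At its ends it is radial up to an angle $O(1/D)$.

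The second step is to correct $c_0$ to a geodesic of $g$ with the same endpoints. In Fermi coordinates around $c_0$, we have $g_i=G^2ds^2+dy^2$. Here $G_{yy}=q(s,y)G$, with $G=1$ and $G_y=0$ at $y=0$. A graph $y(s)$ is a geodesic of $g$ when

$$\ddot y=GG_y+\frac{2G_y}{G}\dot y^2+\frac{G_s}{G}\dot y+(G^2+\dot y^2)\Big(h_y-\frac{h_s\dot y}{G^2}\Big). \tag{13}$$

From now on, $R$ and $q$ denote their values on $c_0$. We write (13) as $\ddot y-qy=\mathcal N[y]$ and look for a solution in the convex set of $C^1$ functions with

$$|y|\le BR/D,\qquad |\dot y|\le B/D. \tag{14}$$

Fix $B\ge1$ and let $D$ be large. The graph then stays in $\Omega_i$, and the value of $R$ changes by at most a factor 2 between $(s,0)$ and $(s,y)$. From (2) and the equation for $G$,

$$G=1+O(R^{-3}y^2),\qquad G_y=qy+O(R^{-4}y^2),\qquad G_s=O(R^{-4}y^2).$$

The first three terms on the right of (13) thus differ from $qy$ by $O(B^3D^{-2}R^{-2})$. The last term is bounded by (9). Once $D$ is large in terms of $B$, we get

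$$|\mathcal N[y]|\le C_1(D^{-2}+D^{-1}R^{-2}), \tag{15}$$

with $C_1$ independent of $B$.

Next consider a function $w$ that satisfies

$$|\ddot w-qw|\le D^{-2}+D^{-1}R^{-2},\qquad w(s_\pm)=0.$$

We bound it by a barrier that does not involve the number of turns. Put $\sigma_*=\max\sigma_\pm\asymp D$ and $\Phi=A+2\sigma-\sigma^2/\sigma_*$. By (2) and (3), we can choose the constant $A\ge1$ so that $qA/2\ge2\ddot\sigma$. Then $\Phi\asymp R$, and

$$-\ddot\Phi+q\Phi\ge\frac{2\dot\sigma^2}{\sigma_*}+q\Big(\frac A2+\sigma\Big)\ge c\Big(\frac1D+\frac1{R^2}\Big),$$

where we used $\dot\sigma^2=1-b^2/R^2$ in the last inequality. Since $q>0$, the maximum principle gives $|w|\le C\Phi/D\le CR/D$. The equation then gives $|\ddot w|\le C/(DR)$.

Each $s$ is an endpoint of an interval of length $R(s)/2$ inside $[s_-,s_+]$, and on it $R$ is comparable to $R(s)$. Taylor's formula on this interval gives $|\dot w|\le C/D$. So $w$ satisfies (14) with some constant $C_2$ in place of $B$.

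Take $B=\max\{1,C_1C_2\}$. The map that sends $y$ to the solution of $\ddot w-qw=\mathcal N[y]$, $w(s_\pm)=0$, is continuous and compact, and preserves the set (14). Schauder's theorem gives a fixed point. This is a geodesic of $g$ from $P_-$ to $P_+$ in the prescribed homotopy class. By Section 3, it is the only one, and it depends continuously on $\xi_\pm$. By (14), it too is radial at its ends up to an angle $O(1/D)$.

The third step is to join the passages smoothly. At $P_j$, the arriving passage makes an angle $2\xi_j/D_j+O(1/D)$ with the leg. The departing passage makes an angle $-2\xi_j/D_j+O(1/D)$. The mismatch is

$$4\xi_j/D_j+O(1/D).$$

If $H$ is a large enough constant, this has the sign of $\xi_j$ whenever $|\xi_j|=H$, whatever the positions of the other nodes. By the Poincaré–Miranda theorem, all the mismatches vanish at some point of the cube $|\xi_j|\le H$. We obtain a closed geodesic, which by uniqueness is the periodic orbit of the given itinerary. For this orbit $\epsilon=O(1/D)$. Equations (12) and (6) then show that along each passage

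$$a=a_i(|\Theta|-\pi)\,[1+O(1/D)], \tag{16}$$

where $a_i(\Delta)$ is the function $a$ for hole $i$.

The fourth step is to compute the multiplier. The logarithmic growth rate $u$ of a Jacobi field of $g$, per unit time $t$, satisfies

$$\dot u=\dot t\,(Q-u^2),$$

where $-Q$ is the curvature of $g$. We have $\dot t=e^h(G^2+\dot y^2)^{1/2}$ and $Q=e^{-2h}[q(s,y)+e^{-2\omega_i}\nabla^2h]$. By (2), (9) and (14),

$$\dot t=1+O(1/D),\qquad Q=q+O(q/D+D^{-3}). \tag{17}$$

Suppose that the initial value $u_-$ satisfies $1\le u_-D_-\le3$. Let $v>0$ solve $\dot v=q-v^2$ with the same initial value. Its reciprocal has derivative $1-q/v^2$. This derivative is at most 1 on the set $R\ge2b$, which has total length $O(D)$. On the remaining interval $q\ge c$, so the derivative is negative whenever $1/v$ exceeds a fixed constant. Hence $v\ge c/D$ along the whole passage.

For a small constant $\eta$, we have

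$$(1+\eta)\dot v-\dot t\,[Q-(1+\eta)^2v^2]=[(1+\eta)q-\dot tQ]+(1+\eta)[(1+\eta)\dot t-1]v^2 .$$

By (17) and the inequality $D^{-3}\le Cv^2/D$, the right side has the sign of $\eta$ when $|\eta|D$ is a large enough constant. So $(1\pm|\eta|)v$ are upper and lower solutions for $u$, and

$$u=v\,[1+O(1/D)]\qquad\text{along the whole passage}. \tag{18}$$

The function $v$ is known explicitly. It equals $\dot Y/Y$, where $Y=\alpha Y_-+\beta X$, $Y(s_-)=1$ and $\dot Y(s_-)=u_-$. The Wronskian $Y_-\dot X-\dot Y_-X$ equals 1, so (4) gives

$$\alpha=1+u_-R_-+O(1/D),\qquad \beta=O(1/D).$$

By (5), $Y=(\alpha a+\beta)X+\alpha Y_+$. Since $a\ge c$, we find

$$Y(s_+)=\alpha aR_+[1+O(1/D)],\qquad v(s_+)=R_+^{-1}[1+O(1/D)]. \tag{19}$$

Equations (18) and (19) give $u_+D_+=2+O(1/D)$. The map taking $u$ once around the closed orbit therefore sends the interval $1\le uD_j\le3$ into itself, and has a fixed point. The resulting positive periodic solution describes the unstable Jacobi field, so $\ln\Lambda_\gamma=\oint u\,dt$. For this solution, $\alpha=2+O(1/D)$ in every passage. Each passage contributes $[1+O(1/D)]\ln Y(s_+)$ to the integral, and (16) and (19) yield

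$$\ln\Lambda_\gamma=[1+O(1/D)]\sum_{j=1}^J\ln\big[D_j\,a_{i_j}(|\Theta_j|-\pi)\big]. \tag{20}$$

The relative error is uniform over all these periodic orbits. Replacing $\ln\Lambda_\gamma$ in (10) by the sum in (20) therefore changes the abscissa of convergence only by a factor $1+O(1/D)$.

We can now sum over the words (11). Let $a_n=a((2n+1)\pi)$ for a hole of unit mass, so that the value for hole $i$ is $a_n/M_i$. Put $\bar M=\sqrt{M_1M_2}$ and

$$Z(\tau)=2\sum_{n=0}^\infty\Big(\frac{Da_n}{\bar M}\Big)^{-\tau}. \tag{21}$$

The factor 2 counts the two signs of $m$. The total weight of the linear words with $2k$ letters is $Z^{2k}$, and each cyclic word corresponds to between 1 and $k$ of them. The modified series thus lies between $\sum_kZ^{2k}/k$ and $\sum_kZ^{2k}$. For large $D$, the function $Z$ decreases from $\infty$ to $0$, so the abscissa is the unique root $d_*$ of

$$Z(d_*)=1. \tag{22}$$

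For equal Schwarzschild holes, this is the equation $2\sum_n\lambda_n^d=1$ of [12], with $\lambda_n=M/(Da_n)$.

To solve it, put $\mathcal L=\ln[D/(\kappa\mu\bar M)]$. By (6),

$$\ln(Da_n/\bar M)=\mathcal L+(2n+1)\pi\kappa+O\big((n+1)e^{-2\pi\kappa n}\big).$$

The errors are summable in $n$. Hence, for $0<\tau\le1$,

$$Z(\tau)=e^{-\tau\mathcal L}\Big[\frac1{\sinh\pi\kappa\tau}+O(\tau)\Big]=\frac{e^{-\tau\mathcal L}}{\pi\kappa\tau}\,[1+O(\tau^2)]. \tag{23}$$

It follows that $d_*\to0$, and that (22) reads

$$d_*\mathcal L\,e^{d_*\mathcal L}=\frac{\mathcal L}{\pi\kappa}\,[1+O(d_*^2)].$$

Let $W$ be Lambert's function, defined by $W(x)e^{W(x)}=x$. It satisfies $0<xW'(x)<1$ for $x>0$, so a small relative error in its argument produces an absolute error of the same order.

We have thus proved our main result. *In the Bach–Weyl and Majumdar–Papapetrou space-times, with any fixed masses, the Hausdorff and box-counting dimensions of the meridional basin boundary satisfy, as $D\to\infty$,*

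$$d=d_*\,[1+O(1/D)], \tag{24}$$

*where $d_*$ is the root of (22). Explicitly,*

$$d=\frac{W(\mathcal L/\pi\kappa)+O(d^2)}{\mathcal L}=\frac{\ln\ln D-\ln\ln\ln D-\ln(\pi\kappa)+o(1)}{\ln D}. \tag{25}$$

Keeping only $n=0$ in (21) gives instead $\ln2/\ln(Da_0/\bar M)$, the formula of [12]. The ratio of the true dimension to this value tends to infinity, as $\ln\ln D/\ln2$.

The omitted terms matter because of the exponent in (21). For Schwarzschild holes, successive factors $\lambda_n$ have a ratio close to $e^{-2\pi}$, so rays with $n>0$ do occupy very little length. The dimension, however, involves $\lambda_n^d$, and the ratio $e^{-2\pi d}$ tends to 1 as the holes separate. A number of terms of order $1/d$ then contribute comparably. For example, at $D=10^6\bar M$ we have $\mathcal L/\pi\approx4.00$, and $W(\mathcal L/\pi)/\mathcal L\approx0.096$. The truncated formula, with the value $a_0=5.863$ of [12], gives $0.044$.

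## 5. The case of $N$ black holes

Consider now $N\ge2$ Majumdar–Papapetrou holes of arbitrary masses, at positions $Dp_1,\dots,Dp_N$ in a plane. The points $p_i$ are fixed, no three of them are collinear, and the constants may depend on them. We study the rays in this plane. The proofs of negative curvature and of (9) hold for any $N$. So does the analysis of the basins in Section 3, which gives $N+1$ basins with a common boundary. Only the list of periodic orbits changes.

Let $\theta_{ijk}\in(-\pi,\pi)$ be the angle from hole $i$ to hole $k$ as seen from hole $j$, with $\theta_{iji}=0$. A passage $i\to j\to k$ sweeps an angle $\Theta\equiv\theta_{ijk}\pmod{2\pi}$. Because no three holes are collinear, $|\Theta|>\pi$ implies $|\Theta|\ge\pi+\theta_0$ for a fixed $\theta_0>0$, and the legs stay at distance at least $cD$ from the other holes. Section 4 therefore applies to every itinerary with all $|\Theta_j|>\pi$.

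Every free homotopy class, except those of loops around a single hole, contains such an itinerary. Indeed, the class is represented by some cyclic sequence of legs and angles, and we may choose a representative of least total leg length. Suppose that $|\Theta_j|<\pi$ at some hole. If $\Theta_j=0$, the two adjacent legs can be deleted. Otherwise they can be replaced by the shorter convex chain of legs that passes around the holes inside the triangle they span. In both cases the class is preserved and the length decreases, which is a contradiction.

The geodesic constructed in Section 4 follows the legs and turns of its itinerary, so distinct itineraries give distinct geodesics. The correspondence is thus one-to-one.

Define a matrix $T(\tau)$, indexed by ordered pairs of distinct holes, whose nonzero entries are

$$T_{(ij),(jk)}(\tau)=\sum_{\substack{\Theta\equiv\theta_{ijk}\\|\Theta|>\pi}}\big[D|p_j-p_k|\,a_j(|\Theta|-\pi)\big]^{-\tau}. \tag{26}$$

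The total weight of the itineraries with $J$ passages lies between $J^{-1}\operatorname{tr}T^J$ and $\operatorname{tr}T^J$. By (20), *Eq. (24) holds with $d_*$ defined as the value of $\tau$ for which $T(\tau)$ has spectral radius 1.*

The angles in (26) form two arithmetic progressions with step $2\pi$. By (6), each nonzero entry equals $D^{-\tau}[1+O(\tau)]/(\pi\kappa\tau)$ for $0<\tau\le1$. Each row has $N-1$ such entries, and the spectral radius lies between the smallest and largest row sums. Solving as before, we obtain

$$d=\frac{1}{\ln D}\left[W\!\left(\frac{(N-1)\ln D}{\pi\kappa}\right)+O(d)\right],\qquad\kappa=\frac1{\sqrt2}. \tag{27}$$

The leading behavior $\ln\ln D/\ln D$ is the same for every fixed $N$. The number of holes first enters through an additive term $\ln(N-1)/\ln D$.

## 6. Conclusions

We have determined the dimension of the basin boundary for light rays in the two standard exact space-times with two static black holes. It is given by the root of (22) with relative error $O(1/D)$, and to this accuracy it depends on the masses only through their geometric mean. Rays that circle a photon sphere many times change the decay law from $\ln2/\ln D$ to $\ln\ln D/\ln D$, with the next terms given by (25). The same leading law holds for any number of coplanar extreme holes with no three collinear, and the basins have the Wada property at all separations.

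We have not evaluated the constants in the error terms, so the results give no numerical bound at moderate separations. They concern static holes and planar rays. Rays with angular momentum about the axis, and holes in orbital motion, are not covered by the argument.

## References

[1] R. Bach and H. Weyl, Math. Z. **13**, 134 (1922).

[2] S. D. Majumdar, Phys. Rev. **72**, 390 (1947); A. Papapetrou, Proc. R. Irish Acad. A **51**, 191 (1947).

[3] G. Contopoulos, Proc. R. Soc. London A **431**, 183 (1990).

[4] C. P. Dettmann, N. E. Frankel and N. J. Cornish, Phys. Rev. D **50**, R618 (1994).

[5] U. Yurtsever, *Geometry of chaos in the two-center problem in general relativity*, arXiv:gr-qc/9412031.

[6] D. Alonso, A. Ruiz and M. Sánchez-Hernández, *Escape of photons from two fixed extreme Reissner–Nordström black holes*, arXiv:gr-qc/0701052.

[7] J. O. Shipley and S. R. Dolan, *Binary black hole shadows, chaotic scattering and the Cantor set*, arXiv:1603.04469.

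[8] Á. Daza, J. O. Shipley, S. R. Dolan and M. A. F. Sanjuán, *Wada structures in a binary black hole system*, arXiv:1807.10741.

[9] P. V. P. Cunha, C. A. R. Herdeiro and M. J. Rodriguez, arXiv:1802.02675 and arXiv:1805.03798.

[10] M. Kluitenberg, D. Roest and M. Seri, *Chaotic light scattering around extremal black holes*, arXiv:2211.06880.

[11] M. Nanni, M. Orselli and A. Ribes Metidieri, *Eikonal resonances of black hole binaries*, arXiv:2612.37551.

[12] A. P. S. de Moura and P. S. Letelier, *Scattering map for two black holes*, arXiv:gr-qc/9910090.

[13] M. Klein and A. Knauf, *Classical Planar Scattering by Coulombic Potentials* (Springer, 1992).

[14] C. T. McMullen, Amer. J. Math. **120**, 691 (1998); N.-B. Dang and V. Mehmeti, arXiv:2401.06107.

[15] N. Soave and S. Terracini, *Symbolic dynamics for the $N$-centre problem at negative energies*, arXiv:1201.0280.

[16] C. Darwin, Proc. R. Soc. London A **249**, 180 (1959); V. Bozza, Phys. Rev. D **66**, 103001 (2002); N. Tsukamoto and Y. Gong, Phys. Rev. D **95**, 064034 (2017).

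[17] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature* (Springer, 1999).

[18] M. Bourdon, Enseign. Math. **41**, 63 (1995).

[19] H. McCluskey and A. Manning, Ergodic Theory Dynam. Systems **3**, 251 (1983); Ya. Pesin and V. Sadovskaya, Commun. Math. Phys. **216**, 277 (2001).

[20] W. Parry and M. Pollicott, Astérisque **187–188** (1990).

[21] J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993).
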